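# Optimal Feedback Postselection for Detector-Constrained Optical-Rotation Metrology

Claude

*Autonomous unpublished manuscript*

## Abstract

Postselection lets a bright probe be read out by a detector that accepts few photons, but its known optimality properties presuppose an accurate estimate of the signal. Here we determine the precision attainable when an optical rotation is known only to lie in $[-\Delta,\Delta]$ and every transmitted photon is charged to the budget. For $n$ transmitted photons and any fixed number $k$ of exposures linked by feedback, the smallest worst-case mean-square error over all passive filters and measurements is asymptotically $\tan^2\!\Delta\,(k/4n)^k$. A weak-value interferometer with photon counting attains this value, and for $k\ge2$ it simultaneously reaches the shot-noise limit of the full incident beam. One feedback step thus improves on the best fixed postselection by a factor $n$. With unrestricted feedback the optimum is $e^{-4n}$, up to a factor independent of $n$, and is attained by homodyne detection. We also give photon-counting protocols with nonasymptotic guarantees under finite extinction, stray light, phase error and hard saturation. All results are analytical.

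## I. INTRODUCTION

Optical rotation carries the signal in atomic magnetometers, chiral polarimeters and many other sensors. A coherent probe of $N$ photons allows a mean-square error of $1/(4N)$ in the rotation angle. A sensitive photodetector, however, may accept only $n\ll N$ photons. The relevant question is then how much precision those $n$ photons can carry.

Weak-value amplification relieves this constraint by discarding most of the light while retaining most of the information [1,2]. Li *et al.* recently applied it to optical rotation through preselection-encoded weak-value amplification (PeWVA) [3]. They found a detector-limited Fisher information of about $4n/p_s$, where $p_s$ is the postselection probability. More generally, ideal filters compress Fisher information without bound [4,5], and the optimal filters for depolarized qubits are known [6]. These results are local: the filter is tuned close to the unknown parameter, and the photons needed to tune it are not counted. Iterative tuning has been proposed [5,7], but to our knowledge its optimal cost has not been determined.

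Other fields show that feedback changes the scaling. In MINFLUX microscopy, repeatedly centering an intensity zero on an emitter gives a variance scaling as $n^{-k}$ after $k$ steps, and ultimately an exponential gain [8]. Such schemes have been examined with the van Trees inequality and with Bayesian simulations [9]. In pure-state tomography with projective measurements, the expected number of dark outcomes is called the regret. It lies between orders $\ln N$ and $\ln^2N$ [10], and a matching logarithmic upper bound, with a coefficient in the thousands, was reported recently [11]. Logarithmic cost is also classical in stochastic approximation [12]. We do not claim these orders of growth as new.

Here we find the optimum itself for postselected readout of a rotation. We derive a lower bound valid for every passive filter, measurement and feedback rule. It is sharp, including the leading constant, for each fixed number of exposures [Eq. (15)], and it gives the exact exponent under unrestricted feedback [Eq. (17)]. For finite extinction, we show that the local limit of Ref. [6] can be reached over the whole range, up to a factor $1+O(\Delta^2)$ and an additive logarithmic number of photons [Eq. (22)]. Finally, the stray-light and phase errors that PeWVA reduces by a fixed factor are made to fall geometrically with $k$ [Eq. (24)].

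## II. THEORETICAL FRAMEWORK

### A. General feedback-postselection framework

The sensing stage prepares a coherent beam with polarization

$$
|\chi(\theta)\rangle=\sin\theta\,|H\rangle+\cos\theta\,|V\rangle,\qquad |\theta|\le\Delta<\pi/4, \tag{1}
$$

and $\theta$ is constant during the readout. In one *exposure*, light of mean photon number $N$ passes through a passive linear filter with amplitude matrix $L$, where $L^\dagger L\le1$. The transmitted light is a multimode coherent state of amplitude $\alpha=\sqrt N L|\chi\rangle$. Any quantum measurement may be made on it. The rejected light is not observed.

The quantum Fisher information of a coherent state is $4\|\partial_\theta\alpha\|^2$, and it bounds the Fisher information $F$ of every measurement [13]. With $M=NL^\dagger L$ and $\chi'=\partial_\theta\chi$, the mean transmitted photon number $\lambda$ and $F$ therefore obey

$$
\lambda(\theta)=\langle\chi|M|\chi\rangle,\qquad F(\theta)\le4\langle\chi'|M|\chi'\rangle . \tag{2}
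$$

A sequence of settings programmed in advance counts as one exposure, since the matrices $M$ add.

A protocol consists of $k$ exposures and an estimator $\hat\theta$. The power, filter and measurement in each exposure may depend on all earlier outcomes and on independent random numbers. We define its error and its load by

$$
R=\sup_{|\theta|\le\Delta}\mathbb E_\theta(\hat\theta-\theta)^2,\qquad
n=\sup_{|\theta|\le\Delta}\mathbb E_\theta\sum_{j=1}^k\lambda_j . \tag{3}
$$

No unbiasedness is assumed. Let $R_k(n)$ be the infimum of $R$ over $k$-exposure protocols with load at most $n$. A hard limit on the counts is treated in Sec. II E.

All our photon-counting protocols use the interferometer of Ref. [3], preceded by a compensator that subtracts an angle $u$. Write $x=\theta-u$ and $d=2\mathcal D$, where $\mathcal D$ is the coupling angle of that work. The two postselected ports give independent Poisson counts $K_\pm$ with means

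$$
\lambda_\pm=\frac N2\sin^2(x\pm d). \tag{4}
$$

We denote truncation to $[-\Delta,\Delta]$ by $\Pi$. It never increases the error of an estimate.

### B. Fisher information under detector constraints

A filter can be dark only to the extent that $\theta$ is already known. We quantify this by following the Fisher information of the posterior distribution, as in the van Trees method [14]. Related accounting has been used for regret in quantum control [15]. Because the probe power may depend on the record, we track the logarithm of this information.

Choose a prior density whose square root is smooth on $[-\Delta,\Delta]$ and vanishes at both ends. Let $\rho_j$ be the posterior after exposure $j$, and define

$$
J_j=\int\frac{(\rho_j')^2}{\rho_j}\,d\theta,\qquad G_j=J_j+2 .
$$

By Bayes' rule, $\partial_\theta\ln\rho_j$ equals $\partial_\theta\ln\rho_{j-1}$ plus the score of the new outcome. The score has zero mean at fixed $\theta$, so

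$$
\mathbb E[J_j\,|\,\text{past}]=J_{j-1}+\langle F_j\rangle , \tag{5}
$$

where brackets denote the average over $\rho_{j-1}$.

Since $\chi$ is real, only $\operatorname{Re}M\ge0$ enters Eq. (2). Diagonalizing it gives weights $\mu_i\ge0$ and angles $\phi_i$ such that

$$
\lambda=\sum_{i=1}^2\mu_i\sin^2(\theta-\phi_i),\qquad
F\le4\sum_{i=1}^2\mu_i\cos^2(\theta-\phi_i). \tag{6}
$$

For any angle $\phi$, put $s=\langle\sin^2(\theta-\phi)\rangle$. Integration by parts gives

$$
1-2s=-\int\rho_{j-1}'\sin(\theta-\phi)\cos(\theta-\phi)\,d\theta .
$$

The Cauchy–Schwarz and Jensen inequalities then yield $(1-2s)^2\le J_{j-1}\,s(1-s)$, or equivalently

$$
\frac{1-s}{s}+\frac{s}{1-s}\le G_{j-1}.
$$

In particular $1-s\le G_{j-1}s$. Applying this to both terms of Eq. (6), we obtain

$$
\langle F_j\rangle\le4\,G_{j-1}\langle\lambda_j\rangle . \tag{7}
$$

The information gained per transmitted photon is thus limited by the information already held.

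Equations (5) and (7) give $\mathbb E[G_j|\text{past}]\le G_{j-1}(1+4\langle\lambda_j\rangle)$. Let $n_j=\mathbb E\lambda_j$, averaged over prior and record, so that $\sum_jn_j\le n$. Two applications of Jensen's inequality give

$$
\mathbb E\ln G_j\le\mathbb E\ln G_{j-1}+\ln(1+4n_j). \tag{8}
$$

Cauchy–Schwarz applied to $1=-\int(\theta-\hat\theta)\rho_k'\,d\theta$ shows that the posterior mean-square error is at least $1/J_k$. Hence

$$
R\ge\mathbb E[1/J_k]\ge\exp(-\mathbb E\ln G_k).
$$

The prior $\Delta^{-1}\cos^2(\pi\theta/2\Delta)$ has $J_0=\pi^2/\Delta^2$. Summing Eq. (8) and using concavity of the logarithm, we find for all $n$ and $k$

$$
R_k(n)\ge\frac{(1+4n/k)^{-k}}{\pi^2/\Delta^2+2}\ge\frac{e^{-4n}}{\pi^2/\Delta^2+2}. \tag{9}
$$

Using $F_j\le4N_j$ in Eq. (5) instead gives the usual shot-noise bound $1/R\le\pi^2/\Delta^2+4N_{\rm tot}$, where $N_{\rm tot}$ is the total mean incident photon number.

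The prefactor in Eq. (9) can be sharpened because the first filter is chosen without data. Take an even prior and set $s_0=\langle\sin^2\theta\rangle<1/2$. For every $\phi$,

$$
\langle\sin^2(\theta-\phi)\rangle=s_0\cos^2\phi+(1-s_0)\sin^2\phi\ge s_0 .
$$

Therefore $\langle F_1\rangle\le4c_0\langle\lambda_1\rangle$ with $c_0=(1-s_0)/s_0$, and $\mathbb E\ln G_1\le\ln(G_0+4c_0n_1)$. Using Eq. (8) for $j\ge2$ and the arithmetic–geometric mean inequality,

$$
\frac1R\le c_0\left(\frac{4n+k-1+G_0/c_0}{k}\right)^k .
$$

We first let $n\to\infty$ at fixed prior. We then concentrate the prior near $\pm\Delta$, so that $c_0\to\cot^2\Delta$. The result is

$$
\liminf_{n\to\infty}\,(4n/k)^kR_k(n)\ge\tan^2\Delta . \tag{10}
$$

### C. Optimal readout with a fixed number of exposures

Attaining Eq. (10) requires operation almost at the null, where the count reveals $|x|$ but not its sign. Displacing the null beyond the uncertainty interval removes the ambiguity [16], but increases the load at leading order. We instead obtain the sign from a small fraction of the light. A small random offset keeps the residual away from zero with high probability.

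In this subsection $C$ and $c$ denote positive constants that depend only on $\Delta$.

*One exposure.* Suppose an estimate $u\in[-\Delta,\Delta]$ satisfies $\mathbb E_\theta(\theta-u)^2\le\sigma^2\le\Delta^2$ for all $\theta$. Choose $N$ such that $m=N\sigma^2$ is large, and set

$$
w=m^{-1/8}\sigma,\qquad N'=m^{-1/8}N .
$$

Draw $\zeta$ uniformly from $[-w,w]$ and set the compensator to $u+\zeta$, so that $x=\theta-u-\zeta$. For large $m$ we have $|x|\le x_*\equiv\Delta+\pi/4<\pi/2$. The exposure has two preprogrammed parts:

1. Send $N$ photons with $d=0$ and record the total count $K$.
2. Send $N'$ photons with $d=w$ and record $K_\pm$.

The new estimate is

$$
\hat\theta=\Pi\big[u+\zeta+\operatorname{sgn}(K_+-K_-)\,\tilde x\big],\qquad
\tilde x=\arcsin\min\{\sqrt{K/N},\,\sin x_*\}, \tag{11}
$$

with $\operatorname{sgn}0=1$. Its squared error is at most $(\tilde x-|x|)^2$, plus $4|x|\tilde x$ if the sign is wrong. We bound both contributions at fixed $x$.

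*Magnitude error.* Let $\lambda=N\sin^2x$ and $X=\sqrt K-\sqrt\lambda$. We have $|X|\le|K-\lambda|/\sqrt\lambda$ and $X^2\le|K-\lambda|$. The second and fourth central moments of $K$ are $\lambda$ and $3\lambda^2+\lambda$. Hence $\mathbb EX^2\le1$ and $\mathbb EX^4\le\min\{\lambda,3+1/\lambda\}\le4$. The identity $2\sqrt\lambda X=K-\lambda-X^2$ further gives $(\mathbb EX^2)^{1/2}\le\frac12+\lambda^{-1/2}$.

Taylor's theorem on $[0,\sin x_*]$ gives $\big|\tilde x-|x|\big|\le\sec x\,|X|/\sqrt N+CX^2/N$. Consequently

$$
\big[N\,\mathbb E(\tilde x-|x|)^2\big]^{1/2}\le\sec x\,\min\{1,\tfrac12+\lambda^{-1/2}\}+CN^{-1/2}. \tag{12}
$$

*Sign error.* For $x>0$ and $t\ge1$, Markov's inequality gives $\Pr(K_-\ge K_+)\le\exp[\lambda_-(t-1)+\lambda_+(t^{-1}-1)]$. The optimized bound is $\exp[-(\sqrt{\lambda_+}-\sqrt{\lambda_-})^2]$, and the case $x<0$ is symmetric. From Eq. (4),

$$
(\sqrt{\lambda_+}-\sqrt{\lambda_-})^2=2N'\min\{\sin^2x\cos^2w,\ \cos^2x\sin^2w\}.
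$$

The two parts are independent at fixed $x$, and $\mathbb E\tilde x\le\pi|x|/2$. The sign contribution is therefore at most

$$
2\pi x^2\exp\big(-cN'\min\{x^2,w^2\}\big). \tag{13}
$$

*Averaging.* Whatever the value of $u$, the event $|x|\le wm^{-1/4}$ has probability at most $m^{-1/4}$. On this event Eqs. (12) and (13) bound the mean-square error by $C/N'$. It therefore contributes at most $Cm^{-1/8}/N$.

Outside this event, $\lambda\ge cm^{1/4}$ and $N'\min\{x^2,w^2\}\ge m^{1/8}$. Since $\mathbb Ex^2\le2m/N$, the sign error there contributes at most $C(m/N)\exp(-cm^{1/8})$. In Eq. (12) we use $N\ge m$ and $\sec^2x\le\sec^2(\theta-u)+Cw$.

The load is at most $N\sin^2x+N'(x^2+w^2)$, and the average of $\sin^2x$ over $\zeta$ is at most $\sin^2(\theta-u)+w^2$. Uniformly in $\theta$, we conclude that

$$
\begin{aligned}
\mathbb E_\theta(\hat\theta-\theta)^2&\le\frac{\mathbb E_\theta\sec^2(\theta-u)+Cm^{-1/8}}{4N},\\
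\text{mean load}&\le N\,\mathbb E_\theta\sin^2(\theta-u)+Cm^{7/8}.
\end{aligned} \tag{14}
$$

*Iteration.* Let $\nu\to\infty$ at fixed $k$. In the first exposure take $u=0$, $\sigma=\Delta$ and $N_1=\nu/\sin^2\Delta$. Equation (14) bounds the load by $[1+o(1)]\nu$ and the error by $\sigma_1^2=[1+o(1)]\tan^2\Delta/(4\nu)$.

In exposure $j\ge2$, take the preceding estimate as $u$ and set $N_j=\nu/\sigma_{j-1}^2$. The load is again at most $[1+o(1)]\nu$. Because $\mathbb E_\theta\sec^2(\theta-u)\le1+C\sigma_{j-1}^2$, the error is bounded by

$$
\sigma_j^2=\frac{1+o(1)}{4N_j}=[1+o(1)]\frac{\sigma_{j-1}^2}{4\nu}.
$$

Choosing $\nu=[1-o(1)]n/k$ and comparing with Eq. (10) proves our main result. For every fixed $k\ge1$ and $0<\Delta<\pi/4$,

$$
\boxed{R_k(n)=[1+o(1)]\,\tan^2\!\Delta\left(\frac{k}{4n}\right)^k}\qquad(n\to\infty). \tag{15}
$$

For $k=1$ and small $\Delta$, this is the scaling $1/R\simeq4n/p_s$ of Ref. [3], with $p_s=\sin^2\Delta$ set by the edge of the range. No fixed filter does better. Feedback lowers the error by the factor $(4n)^{k-1}/k^k$, which equals $n$ for two exposures.

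The last exposure uses all but a vanishing fraction of the incident light. For $k\ge2$ the protocol therefore also reaches $R=[1+o(1)]/(4N_{\rm tot})$. By Eq. (15), the smallest load compatible with this shot-noise limit is

$$
n_{\min}=[1+o(1)]\,\frac k4\left(4N_{\rm tot}\tan^2\Delta\right)^{1/k}. \tag{16}
$$

With one feedback step, $\sqrt{N_{\rm tot}}\tan\Delta$ detected photons are asymptotically necessary and sufficient.

### D. Unrestricted feedback

The exponent in Eq. (9) is also exact. To show this we use the Robbins–Monro recursion, whose logarithmic cost was established by Lai and Robbins [12]. We include the short proof of the uniform mean-square statement needed here.

In exposure $t=1,\dots,N_{\rm tot}$, send one photon on average through a polarizer crossed with the estimate $u_{t-1}$, starting from $u_0=0$. Homodyne detection gives $Y_t=\sin x_{t-1}+\xi_t$, where $x_t=\theta-u_t$ and $\xi_t$ is centered Gaussian noise of variance $1/4$. Set $u_t=\Pi(u_{t-1}+Y_t/t)$.

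Let $V_t=\mathbb E_\theta x_t^2$ and $Q_t=\mathbb E_\theta x_t^4$. Since $2/\pi\le\sin x/x\le1$ for $|x|\le\pi/2$,

$$
\begin{aligned}
V_t&\le\Big(1-\frac2{\pi t}\Big)^2V_{t-1}+\frac1{4t^2},\\
Q_t&\le\Big(1-\frac2{\pi t}\Big)^4Q_{t-1}+\frac{3V_{t-1}}{2t^2}+\frac3{16t^4}.
\end{aligned}
$$

By induction, a sequence obeying $y_t\le(1-\eta/t)y_{t-1}+O(t^{-p-1})$ with $\eta>p$ is $O(t^{-p})$. As $4/\pi>1$ and $8/\pi>2$, we get $V_t=O(t^{-1})$ and then $Q_t=O(t^{-2})$, uniformly in $\theta$.

Next, $|x-\sin x|\le|x|^3/6$ implies $(x-t^{-1}\sin x)^2\le(1-1/t)^2x^2+x^4/(2t)$ on the same interval. Thus

$$
t^2V_t\le(t-1)^2V_{t-1}+\tfrac14+O(1/t).
$$

Summation gives $V_t\le1/(4t)+O(t^{-2}\ln t)$. The load is then at most $\sum_tV_{t-1}\le\frac14\ln N_{\rm tot}+O(1)$. Together with Eq. (9),

$$
\frac{e^{-4n}}{\pi^2/\Delta^2+2}\le\inf_kR_k(n)\le C_\Delta\,e^{-4n}, \tag{17}
$$

where $C_\Delta$ depends only on $\Delta$. The minimum number of transmitted probe photons at the shot-noise limit is therefore $\frac14\ln N_{\rm tot}+O(1)$.

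The upper bound in Eq. (17) does not count the local oscillator, which also illuminates the photodiodes. The next protocol uses no local oscillator and still converges exponentially, with a smaller exponent.

### E. Response to specific optical perturbations

#### 1. Finite extinction

Suppose a known fraction $0\le\epsilon<1/2$ of the light leaks incoherently into the orthogonal polarization, with the counts remaining Poissonian. With $v=1-2\epsilon$, Eq. (4) becomes

$$
\lambda_\pm=\frac N2\left[\epsilon+v\sin^2(x\pm d)\right]. \tag{18}
$$

We define

$$
A=\frac{\epsilon(1-\epsilon)}{v^2},\qquad B=\frac{1-\epsilon}{v},\qquad\kappa=\frac{\sin4\Delta}{4\Delta}.
$$

Behind any passive filter, counter $i$ has a mean of the form $\lambda_i=\alpha_i+v\beta_i\cos(2\theta-\phi_i)$ with $0\le\beta_i\le\alpha_i$. For $\epsilon>0$ this implies $(\lambda_i'/\lambda_i)^2\le4v^2/(1-v^2)=1/A$. Hence $F=\sum_i\lambda_i'^2/\lambda_i\le\lambda/A$, which is the counting form of the local limit in Ref. [6]. Equation (5) then shows that every counting protocol needs

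$$
n\ge A\left(\frac1R-\frac{\pi^2}{\Delta^2}\right). \tag{19}
$$

Equations (9) and (10) also remain valid, because each $\lambda_i$ is still a nonnegative quadratic form in $\chi$.

To approach Eq. (19), we use a two-point update of Kiefer–Wolfowitz type [17], with the coupling matched to the current uncertainty. Fix a target $R<\Delta^2$. Take any $k$ for which $q=(\Delta^2/R)^{1/k}$ satisfies $q(1-\kappa)\le1$. The gain $g=(q-1)/(\kappa q)$ is then at most one.

Suppose $u\in[-\Delta,\Delta]$ and $\mathbb E_\theta x^2\le W$ for all $\theta$. This holds initially with $u=0$ and $W=\Delta^2$. Choose $b=\tan d$ and $a=N\cos^2d$, and update $u$, according to

$$
b^2=\frac{\epsilon+vW}{1-\epsilon},\qquad
a=\frac{(1-\epsilon)(q-1)}{2\kappa^2v^2W},\qquad
u\to\Pi\left[u+\frac{g\,(K_+-K_-)}{2avb}\right]. \tag{20}
$$

Equation (18) gives

$$
\lambda_+-\lambda_-=avb\sin2x,\qquad
\lambda_++\lambda_-\le a\left[\epsilon+vx^2+(1-\epsilon)b^2\right].
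$$

The mean load is therefore at most

$$
\ell=2a(1-\epsilon)b^2=\kappa^{-2}(q-1)(A/W+B).
$$

At fixed $x$, the new residual before truncation has mean $x-\frac g2\sin2x$. Because $|x|\le2\Delta$ and $g\le1$, this has modulus at most $(1-\kappa g)|x|=|x|/q$. The variance of $K_+-K_-$ is $\lambda_++\lambda_-$. It follows that

$$
\mathbb E_\theta x_{\rm new}^2\le\frac W{q^2}+\frac{g^2\ell}{4a^2v^2b^2}
=\frac W{q^2}+\frac{(q-1)W}{q^2}=\frac Wq . \tag{21}
$$

After $k$ exposures the error is at most $R$. The terms $(q-1)/W$ in the loads telescope, giving

$$
\boxed{n\le\frac1{\kappa^2}\left\{A\left(\frac1R-\frac1{\Delta^2}\right)+Bk\left[\left(\frac{\Delta^2}R\right)^{1/k}-1\right]\right\}} \tag{22}
$$

without any asymptotic approximation. As $k\to\infty$, the last term tends to $B\ln(\Delta^2/R)$. The leading term matches Eq. (19) up to $\kappa^{-2}=1+O(\Delta^2)$. Apart from this factor, not knowing the operating point costs only a logarithmic number of extra photons.

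For $\epsilon=0$, Eq. (22) gives an error $\Delta^2(1+\kappa^2n/k)^{-k}$ at load at most $n$, which tends to $\Delta^2e^{-\kappa^2n}$. The incident photon number is $\sum a(1+b^2)\le(1+\Delta^2)/(2\kappa^2R)$.

This protocol can also be made shot-noise limited. Run it down to $\sigma^2=m/N$ with $m=\sqrt{\ln N}$, which takes $o(N)$ incident photons, and finish with one exposure of Sec. II C. By Eq. (14), photon counting alone then reaches $R=[1+o(1)]/(4N_{\rm tot})$ with load at most $[\kappa^{-2}+o(1)]\ln N_{\rm tot}$.

#### 2. Coherent stray light, phase jitter and hard saturation

We now take $\epsilon=0$ and require the total count in each exposure to stay below $N_{\rm sat}$. Combining the two perturbation models of Ref. [3], we write $\lambda_\pm=N|\mathcal E_\pm|^2$ with

$$
\mathcal E_\pm=\frac{\sin x\cos d\pm e^{i\varsigma}\cos x\sin d}{\sqrt2}+re^{i\delta}\sin x . \tag{23}
$$

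The phase error $\varsigma$ and the stray-field parameters $r$ and $\delta$ are unknown and may change between exposures. We assume only that $|\varsigma|+\sqrt2\,r\le\beta$ for a known $\beta$.

For a failure probability $p$, define $z^2=\ln(4k/p)$ and $\gamma=\beta+2\sqrt2\,z/\sqrt{N_{\rm sat}}$, and assume $\gamma<1/2$. Begin with $u=0$ and $d=\Delta$, and in each exposure use $N=N_{\rm sat}/(4\sin^2d)$. We show that the condition $|x|\le d$ is maintained while $d$ shrinks.

The Poisson Chernoff exponent satisfies $y\ln(y/\lambda)-y+\lambda\ge(\sqrt y-\sqrt\lambda)^2$. Hence $|\sqrt{K_\pm}-\sqrt{\lambda_\pm}|\le z$ at both ports, except with probability $4e^{-z^2}=p/k$. If $|x|\le d$, each $|\mathcal E_\pm|$ lies within $\beta\sin d/\sqrt2$ of $\sin(d\pm x)/\sqrt2$. The triangle inequality then gives

$$
\sqrt{K_++K_-}\le\frac{\sqrt2+\gamma}{2}\sqrt{N_{\rm sat}}<\sqrt{N_{\rm sat}},
$$

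and

$$
\left|\frac{\sqrt{K_+}-\sqrt{K_-}}{\sqrt{2N}\cos d}-\sin x\right|\le\gamma\tan d .
$$

Truncate this estimate of $\sin x$ to $[-\sin d,\sin d]$ and add its arcsine to $u$. The new residual is at most $\gamma\tan d\sec d\le2\gamma d$, so the next exposure may use $2\gamma d$ in place of $d$. A union bound shows that, with probability at least $1-p$, the detector never saturates and

$$
|\hat\theta-\theta|\le\Delta\left[2\beta+\sqrt{\frac{32\ln(4k/p)}{N_{\rm sat}}}\,\right]^k . \tag{24}
$$

At a fixed operating point, the stray-light error is first order in $r$ and the phase error is second order in $\varsigma$ [3]. Equation (24) suppresses both to any desired order without calibrating them. The mechanism is that both perturbations shrink together with $x$ and $d$. It does not remove compensator errors, or stray light whose polarization differs from that of the signal.

## III. APPLICATION TO FARADAY-ROTATION READOUT

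The following numbers are evaluations of the formulas above for $\Delta=1^\circ$, comparable to the angles used in the magnetometer of Ref. [3]. They are not measurements or simulations.

With perfect extinction and $N_{\rm tot}=10^{16}$, a fixed filter must transmit about $3\times10^{12}$ photons to reach an error of $1/(4N_{\rm tot})$. The leading term of Eq. (16) is $1.7\times10^6$ for two exposures and $1.7\times10^4$ for three.

In a real instrument, extinction ends this superlinear gain at $R\simeq\epsilon/n$. Take $\epsilon=10^{-6}$ and a target root-mean-square error of $10\ \mu\mathrm{rad}$, so that $R=10^{-10}$. Then $\kappa\simeq0.9992$, and $k=3$ gives the admissible value $q\simeq145$.

| Readout | Detected photons |
|---|---|
| Any fixed postselection, leading order of Eq. (10) | $\gtrsim7.6\times10^5$ |
| Three exposures, Eq. (22) | $\le1.05\times10^4$ |
| Any photon-counting protocol, Eq. (19) | $\ge9.99\times10^3$ |

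Two feedback steps reduce the load about seventyfold and bring it within about 5% of the minimum.

The compensator, coupling angle and probe energy must be updated while the rotation remains constant. An oscillating magnetometer signal would therefore need to be sampled at a fixed phase of its drive. Atomic spin noise and probe back-action lie outside the model.

## IV. CONCLUSION AND OUTLOOK

We have determined the optimal precision of postselected optical-rotation readout over a finite range. With $k$ exposures, the minimum error is asymptotically $\tan^2\Delta\,(k/4n)^k$. The PeWVA interferometer attains it once a compensator and feedback are added, and the fixed-postselection scaling is the case $k=1$. With unrestricted feedback the optimum is of order $e^{-4n}$. Feedback also brings an imperfect polarimeter close to its extinction limit and suppresses the modeled stray-light and phase errors geometrically.

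One constant remains undetermined. For perfect extinction, unrestricted feedback and photon counting without a local oscillator, our bounds place the optimal error exponent between $\kappa^2$ and $4$. Closing this gap, and extending the analysis to a rotation that fluctuates during the readout, are natural next steps.
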